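\documentclass[11pt]{article}
\usepackage[square,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\ep}{\epsilon}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Hasimoto Transformation and\\
Fluid Hamiltonians for the Entire NLS Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
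Kinetic energy and helicity are known to generate vortex filament motions
which the Hasimoto transformation carries to the first two equations of the
nonlinear Schr\"odinger hierarchy. We prove that every equation of the
hierarchy arises in the thin-core limit from a fluid Hamiltonian polynomial
in the vorticity, and that the least possible degree for the $n$th equation
is exactly $2\lceil\sqrt n/2\rceil$. In particular, energy, helicity,
enstrophy and superhelicity give the first four equations, and no quadratic
or cubic Hamiltonian gives any other.
\end{abstract}

\tableofcontents

\section{Introduction}

\cite{Ha1972} showed that a vortex filament moving by the Local Induction
Approximation (LIA) solves the nonlinear Schr\"odinger (NLS) equation for
$\psi=\kappa\exp(i\int\tau\,ds)$, where $\kappa$ is curvature and $\tau$ is
torsion. \cite{LaPe1991} constructed curve motions $\X_t=\V_n$,
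$n=1,2,\dots$, which this transformation sends to the whole NLS hierarchy.
The first is generated by the kinetic energy of the fluid. \cite{HoSt2004}
obtained the second, the complex modified KdV flow, from the helicity, and
asked which fluid Hamiltonians generate the rest. They tried
\begin{equation}\label{Qj}
Q_j=\int\bu\cdot\curl^j\bu\,d^3x\,,
\end{equation}
but found no link with the hierarchy for $j\ge2$.

Several related results are known. As functionals of a \emph{curve}, the
Hamiltonians of all the $\V_n$ are well understood \citep{La1999,ChKnPePi}.
\cite{KuRu2000} lift such functionals to the fluid by summing over vortex
lines. Their Hamiltonians involve $|\om|$ and the curvature and torsion of
those lines, so they are not polynomial in the vorticity $\om$.
\cite{Fu2002} found a combination of $\V_1$ and $\V_3$ in the higher-order
asymptotics of an Euler vortex tube. \cite{Br1999} extracted a sequence of
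curvature integrals from a two-point integral over a knot.

Here we answer the question of \cite{HoSt2004} within the class of all
Hamiltonians polynomial in $\om$, local or not. This class contains the
functionals (\ref{Qj}) and the vorticity correlations of every order. Our
main result, Theorem \ref{main}, is that $\V_n$ is a thin-core limit of
Hamiltonians of degree at most $d$ if and only if
\begin{equation}\label{dn}
d\ \ge\ d(n):=2\Big\lceil\frac{\sqrt n}{2}\Big\rceil .
\end{equation}
Thus quadratic Hamiltonians reach exactly $4$ flows, quartic ones exactly
$16$, sextic ones exactly $36$, and so on.

\subsection{Outline of the paper}
\begin{enumerate}
\item In \S\ref{setup} we define polynomial Hamiltonians and expand them in
the core radius.
\item In \S\ref{classical} we give explicit Hamiltonians for the first five
flows.
\item In \S\ref{upper} we construct, for even $d$, Hamiltonians of degree $d$
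for the first $d^2$ flows.
\item In \S\ref{lower} we prove that degree $d$ reaches no further, which
completes the main theorem.
\item In \S\ref{outlook} we list some open questions.
\end{enumerate}

\paragraph{Scope of the results}
Our limits are limits of Hamiltonian vector fields on each smooth closed
embedded curve. We make no claim about convergence of solutions. For $n\ge6$
we prove that the Hamiltonians exist, without writing them in closed form.

\section{Polynomial Hamiltonians for vortex filaments}\label{setup}

\paragraph{Filament velocity}
A \emph{filament} is a smooth closed embedded oriented curve $\X(s)$, with
unit tangent $\bt$ and vorticity $\om=\oint\delta(\bx-\X)\,d\X$. A
\emph{Hamiltonian of degree at most $d$} is a functional
\[
H[\om]=\sum_{q=1}^d\int K_q(\by_1,\dots,\by_q)
[\om(\by_1),\dots,\om(\by_q)]\,d^3y_1\cdots d^3y_q\,,
\]
where $K_q$ is any smooth function with values in $q$-linear forms. A
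functional such as (\ref{Qj}) takes this form once the filament is given a
core, that is, once $\om$ is replaced by
\[
\om_\ep=g_\ep*\om\,,\qquad
g_\ep(\bx)=(2\pi\ep^2)^{-3/2}e^{-|\bx|^2/2\ep^2}.
\]
Varying the filament gives
\begin{equation}\label{var}
\delta H=\oint(\bt\times\U)\cdot\delta\X\,ds\,,\qquad
\U=\curl\frac{\delta H}{\delta\om}\,.
\end{equation}
Under the bracket of \cite{RaRe1975}, or equivalently that of
\cite{MaWe1983}, the filament therefore moves with the normal velocity
\[
\U[H]:=-\bt\times\frac{\delta H}{\delta\X}=\U^\perp .
\]
Tangential velocity only reparameterizes the curve.

\paragraph{The filament hierarchy}
The fields $\V_n$ are determined by
\begin{equation}\label{rec}
\V=\sum_{n\ge0}\lambda^{-n}\V_n\,,\qquad \V_0=\bt\,,\qquad
\partial_s\V=-\lambda\,\bt\times\V\,,\qquad \V\cdot\V=1\,.
\end{equation}
Thus $\V_1=\kappa\bb$ and
$\V_2=-(\frac12\kappa^2\bt+\kappa_s\bn+\kappa\tau\bb)$. We use the following
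known facts \citep{LaPe1991,La1999,ChKnPePi}. Each $\V_n$ is a
rotation-equivariant polynomial in $\bt,\bt_s,\dots$ with $n$ derivatives in
every term. The Hasimoto transformation takes its flow to the $n$th NLS flow.
It has a Hamiltonian $H_n$, homogeneous of degree $2-n$ under dilations, with
\begin{equation}\label{dHn}
\delta H_n=\oint(\bt\times\V_n)\cdot\delta\X\,ds
=\oint\V_{n-1}\cdot d(\delta\X)\,.
\end{equation}
Taking $\delta\X=\X$ gives
\begin{equation}\label{Hn}
H_n=\frac1{2-n}\oint\bt\cdot\V_{n-1}\,ds\qquad(n\ne2).
\end{equation}
So $H_1$ is the length, and
\[
H_3=\tfrac12\oint\kappa^2ds,\quad H_4=-\tfrac12\oint\kappa^2\tau\,ds,\quad
H_5=\oint\big(\tfrac12\kappa_s^2+\tfrac12\kappa^2\tau^2
-\tfrac18\kappa^4\big)ds .
\]
The exceptional $H_2$ is the total torsion, defined modulo $2\pi$. By
(\ref{rec}), reversing the orientation changes the signs of both $\bt$ and
$\V_n$. It therefore leaves (\ref{dHn}) and (\ref{Hn}) unchanged.

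We say that the $n$th flow is \emph{reached in degree $d$} if there is a
sequence $H^{(k)}$ of Hamiltonians of degree at most $d$ such that
$\U[H^{(k)}]\to\V_n^\perp$ uniformly along each filament. No symmetry,
locality or scaling is required of the sequence.

\paragraph{Local densities}
Near one of its points a filament is a graph $(x,w(x))$ over its tangent
line, with Taylor series
\[
w(x)=\sum_{j\ge0}a_jx^{j+2},\qquad a_j\in\mathbb R^2 .
\]
A product of components of $a_{j_1},\dots,a_{j_N}$ has $N$ \emph{factors},
\emph{index} $I=j_1+\dots+j_N$ and \emph{weight} $m=N+I$. A \emph{density} is
an $SO(2)$-invariant polynomial $h$ in the $a_j$. Rotation by $\pi$ shows
that $N$ is even in every term of a density. The integrand of (\ref{Hn}) is a
density of weight $n-1$.

Reversal of orientation replaces $h$ by a density $h^*$, obtained by the
substitution $a_j\mapsto(-1)^jRa_j$ with $R$ a reflection. Moving the base
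point, and turning the axes minimally to follow the tangent, changes $w$ at
the rate $w'-2a_0x-2(a_0\cdot w)w'$. Hence
\begin{equation}\label{ds}
dh/ds=\partial h+(\text{terms with more factors}),
\end{equation}
where $\partial$ is the derivation given by $\partial a_j=(j+3)a_{j+1}$.

\paragraph{Thin-core expansion}
Let $\mathcal K_d$ be the space of rotation-invariant Schwartz functions
$K(\by_2,\dots,\by_d)$ with values in $d$-linear forms, and set
\[
H_{K,\ep}=\ep^{1-d}\oint\!\cdots\!\oint
K\Big(\frac{\X_2-\X_1}\ep,\dots,\frac{\X_d-\X_1}\ep\Big)
[d\X_1,\dots,d\X_d]\,.
\]
Fix $\X_1=\X(s)$. Points outside a graph neighbourhood of $\X_1$ contribute
$O(\ep^\infty)$. The rest contributes to the $s$-integrand
\begin{equation}\label{inner}
\int K\big((x_2,w_\ep(x_2)),\dots\big)
\big[(1,0),(1,w_\ep'(x_2)),\dots\big]\,dx_2\cdots dx_d\,,\qquad
w_\ep(x)=\frac{w(\ep x)}\ep\,.
\end{equation}
Since $|(x,w_\ep)|\ge|x|$, each $\ep$-derivative of this integrand decays
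rapidly, uniformly in $\ep$, and Taylor's theorem applies. Every factor $a_j$
comes with $\ep^{j+1}$, so
\[
H_{K,\ep}\sim\sum_{m\ge0}\ep^mL_m(K)\,,
\]
where $L_m(K)$ is the integral of a density of weight $m$, depending linearly
and continuously on $K$.

The velocity in (\ref{var}) is $\ep^{-1}$ times an integral of the same type
as (\ref{inner}), so it too has an expansion. Both expansions are uniform on
compact smooth families of filaments. Integrating (\ref{var}) along such a
family and comparing powers of $\ep$ gives
$\U[H_{K,\ep}]\sim\sum\ep^m\U[L_m(K)]$.

\paragraph{Reduction to local Hamiltonians}
Replacing $K$ by $b^{1-d}K(\cdot/b)$ multiplies $L_j(K)$ by $b^j$. A linear
combination of $m+1$ such dilates therefore cancels $L_0,\dots,L_{m-1}$ and
keeps $L_m$.

Next, $\int\prod_{i=1}^dg_1(\bx-\by_i)\,d^3x$, with $\by_1=0$, is a
nondegenerate rotation-invariant Gaussian in $\by_2,\dots,\by_d$. Its
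derivatives span its polynomial multiples, which are dense in Schwartz space.
Averaging over rotations shows that invariant kernels with such components
are dense in $\mathcal K_d$. The continuous linear map $(L_0,\dots,L_m)$ has
finite-dimensional range, so it has the same range on this dense subspace.
For a kernel in the subspace, $H_{K,\ep}$ is $\ep^{2d-2}$ times the integral
of a polynomial in $\om_\ep,\ep\nabla\om_\ep,\dots$. This proves the
following.

\begin{lemma}[Local form]\label{local}
If $F=L_m(K)$ for some $K\in\mathcal K_d$, there is a rotation-invariant
homogeneous polynomial $\mathcal P$ of degree $d$ such that
\[
\ep^{2d-2-m}\int\mathcal P(\om_\ep,\ep\nabla\om_\ep,
\ep^2\nabla\nabla\om_\ep,\dots)\,d^3x
\]
has filament velocity $\U[F]+O(\ep)$.
\end{lemma}

\section{Classical fluid integrals and the first five flows}\label{classical}

Write $Q_j(\ep)$ for (\ref{Qj}) evaluated on $\om_\ep$, and put
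$G(r)=(4\pi\ep^2)^{-3/2}e^{-r^2/4\ep^2}$, the profile of $g_\ep*g_\ep$. Let
primes denote values at $s+h$ and let $r=|\X'-\X|$. Taylor expansion gives
\[
r^2=h^2-\tfrac1{12}\kappa^2h^4+\cdots,\quad
\bt\cdot\bt'=1-\tfrac12\kappa^2h^2+\cdots,\quad
\det(\bt,\bt',\X'-\X)=-\tfrac1{12}\kappa^2\tau h^4+\cdots.
\]
The measure $G(h)\,dh$ has mass $1/4\pi\ep^2$, normalized moments
$\langle h^2\rangle=2\ep^2$ and $\langle h^4\rangle=12\ep^4$, and vanishing
odd moments. For helicity, enstrophy and superhelicity we therefore find
\begin{align*}
\U[Q_1]&=2\Big(\oint G(r)\,\bt'\,ds'\Big)^\perp
=\frac1{2\pi}(\kappa_s\bn+\kappa\tau\bb)+O(\ep^2),\\
Q_2&=\oint\!\!\oint G(r)\,\bt\cdot\bt'\,ds\,ds'
=\frac{H_1}{4\pi\ep^2}-\frac3{8\pi}H_3+O(\ep^2),\\
Q_3&=-\frac1{2\ep^2}\oint\!\!\oint G(r)\det(\bt,\bt',\X'-\X)\,ds\,ds'
=-\frac1{4\pi}H_4+O(\ep^2).
\end{align*}
The energy follows by integrating $dQ_0/d\ep=-2\ep Q_2$. Passing to
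velocities as in \S\ref{setup}, we obtain:

\begin{proposition}[The four quadratic flows]\label{quad}
As $\ep\to0$, the filament velocities of
\[
\frac{2\pi}{\log(1/\ep)}Q_0(\ep),\qquad -2\pi Q_1(\ep),\qquad
\frac{8\pi}9\big(Q_2(\ep)-4Q_2(2\ep)\big),\qquad -4\pi Q_3(\ep)
\]
converge to $\V_1^\perp,\V_2^\perp,\V_3^\perp,\V_4^\perp$ respectively. In
the last three cases the error is $O(\ep^2)$.
\end{proposition}

The first case is the classical LIA. The second is the flow of
\cite{HoSt2004}, here with no logarithmic rescaling of time. Its finite
coefficient agrees with C\u alug\u areanu's relation between writhe and total
torsion; see \cite{MoRi1992}.

\paragraph{The fifth flow}
For $q=2,4$ consider the vorticity moments
\[
M_q(\ep)=q(2\pi)^{q-1}\ep^{2q-2}\int|\om_\ep|^q\,d^3x\,.
\]
They are invariant under reflection and under reversal, so only even weights
occur in their expansions. Modulo a total derivative, the density of weight
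four is $\alpha_q(\kappa_s^2+\kappa^2\tau^2)+\beta_q\kappa^4$. We find the
coefficients from helices and circles, in units where $\ep=1$.

The kernel of $M_q$ is proportional to
$\exp(-\frac1{2q}\sum_{i<j}|\X_i-\X_j|^2)$ times $q/2$ factors
$\bt_i\cdot\bt_j$. On a straight line each $h=s_i-s_j$ has variance $2$. On a
helix the $\kappa^2\tau^2$ terms of $|\X_i-\X_j|^2$ and $\bt_i\cdot\bt_j$
have coefficients $h^6/360$ and $h^4/24$. Hence
$\alpha_q=-\frac{q-1}{12}+\frac q4$, that is, $\alpha_2=\frac5{12}$ and
$\alpha_4=\frac34$.

For a circle of radius $R=1/\kappa$, in cylindrical coordinates,
$|\om_1|=(2\pi)^{-1/2}R\,e^{-(r^2+R^2+z^2)/2}I_1(rR)$. By the large-argument
expansion of the Bessel function $I_1$, the ratio $M_q/H_1$ is the mean of
\[
(1+\kappa\xi)^{1-q/2}\Big(1-\frac{3\kappa^2}{8(1+\kappa\xi)}
-\frac{15\kappa^4}{128}+\cdots\Big)^q
\]
over a centred Gaussian $\xi$ of variance $1/q$. Hence
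$\beta_2=-\frac{15}{32}$ and $\beta_4=-\frac9{16}$.

The $\ep^4$ coefficient of $\mathcal M=\frac{14}9M_4-\frac85M_2$ is therefore
exactly $H_5$, and the quartic Hamiltonian
\begin{equation}\label{fifth}
\frac{\mathcal M(\ep)-2\mathcal M(\sqrt2\,\ep)+\mathcal M(\sqrt3\,\ep)}
{2\ep^4}
\end{equation}
has filament velocity $\V_5^\perp+O(\ep^2)$.

\section{Hamiltonians of degree $d$ for the first $d^2$ flows}\label{upper}

A Hamiltonian of degree $d$ sees $d$ points of the filament, and it sees the
tangent at each of them linearly. We first determine how much of the Taylor
series of $w$ such data can detect.

\subsection{Sampling a filament at $d$ points}

Let $d\ge2$, and let $x_1,\dots,x_d$ be distinct reals with $x_1<x_2$. Let
$\ell$ be the affine function that agrees with $w$ at $x_1$ and $x_2$, and
put
\[
\xi_i=w(x_i)-\ell(x_i)\quad(3\le i\le d),\qquad
\eta_i=w'(x_i)-\ell'\quad(1\le i\le d).
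\]
A homogeneous polynomial $E(\xi,\eta)$ of degree $N$ is \emph{admissible} if
it has degree at most one in each vector $\eta_i$. Substitute
$w=\sum a_jx^{j+2}$ and let $E_I(x;a)$ be the part of index $I$. We ask when
the $E_I(x;\cdot)$, as $E$ and $x$ vary, span all polynomials in $a$ with $N$
factors and index $I$.

A linear form on those polynomials is an operator $P(\partial/\partial a)$,
where $P(\mu_0,\mu_1,\dots)$ also has $N$ factors and index $I$. It sends
$(\sum\mu_j\cdot a_j)^N$ to $N!\,P(\mu)$. The linear combinations of the
$\xi_i$ and $\eta_i$ are exactly the sums
$\sum_{i=1}^d(\zeta_i\cdot w(x_i)+\theta_i\cdot w'(x_i))$ that annihilate
affine functions. Such a sum equals $\sum_{j\ge0}\mu_j\cdot a_j$, where
\begin{equation}\label{Z}
\mu_j=\sum_{i=1}^d\big(\zeta_ix_i^{j+2}+(j+2)\theta_ix_i^{j+1}\big),
\qquad \mu_{-2}=\mu_{-1}=0\,.
\end{equation}
The two constraints determine $\zeta_1$ and $\zeta_2$.

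Call a two-component vector with entries in a commutative $\mathbb C$-algebra
\emph{infinitesimal} if every product of two of its components is zero. With
each $\theta_i$ infinitesimal, the coefficients of $(\sum\mu_j\cdot a_j)^N$
in $\zeta_3,\dots,\zeta_d,\theta_1,\dots,\theta_d$ are nonzero multiples of
the admissible monomials. So $P$ annihilates every $E_I$ precisely when
$P(\mu)=0$ for all sequences (\ref{Z}) with infinitesimal $\theta_i$. We then
say that $P$ \emph{vanishes on $Z_d$}. The identity is rational in the $x_i$,
so it persists for all distinct complex $x_i$.

\subsection{Polynomials that vanish on $Z_d$}

Let $P\ne0$ have $N$ factors and index $I$, and suppose it vanishes on $Z_d$.
We shall prove that
\begin{equation}\label{bounds}
N\ge d+1\qquad\text{and}\qquad I\ge(d+1)(d-2)\,.
\end{equation}
The model is the classical fact that the first relation among the moments of
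$d$ scalar point masses is a Hankel determinant of order $d+1$. Our masses
are vectors, and the dipoles $\theta_i$ are needed to recover the same bound.

An \emph{atom} is a sequence $[x;c,\theta]_j=cx^j+j\theta x^{j-1}$ with
$\theta$ infinitesimal. For $x\neq0$ we allow $j=-1,-2$ as well, and atoms
are then the same as single terms of (\ref{Z}).

\paragraph{Step 1: removing a point}
Let $k$ be the degree in $x$ of $P(\mu+[x;c,x\theta])$, with $\mu,c$ and the
infinitesimal $\theta$ indeterminate. Since
$[x;c,x\theta]_j=(c+j\theta)x^j$, the coefficient of $x^k$ has index $I-k$ in
$\mu$.

For $d\ge3$ this coefficient vanishes on $Z_{d-1}$. Indeed, add the atom to a
sequence in $Z_{d-1}$. It changes $\mu_{-1}$ and $\mu_{-2}$ by $O(1/x)$, and
an $O(1/x)$ change in $\zeta_1,\zeta_2$ restores the constraints. Now divide
the identity $P=0$ by $x^k$ and let $x\to\infty$.

The same argument with $\theta=0$ and $c$ infinitesimal shows that
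$\partial P/\partial\mu_j$ vanishes on $Z_{d-1}$, where $\mu_j$ is the
highest variable in $P$.

\paragraph{Step 2: the number of factors}
Suppose $N\le d$. Multiplying $P$ by a monomial, we may take $N=d$. By Step
1, $d-2$ differentiations give a nonzero quadratic form
$\sum p^{ab}_{ij}\mu_i^a\mu_j^b$, with symmetric coefficients, that vanishes
on $Z_2$. On $Z_2$, with $x_1=x$ and $x_2=x+h$, Taylor's formula gives
\[
\mu_j=h(j+1)(j+2)\int_0^1\big(u\theta_2-(1-u)\theta_1\big)(x+hu)^j\,du\,.
\]
Choose $a,b$ so that $g(y,z)=\sum p^{ab}_{ij}(i+1)(i+2)(j+1)(j+2)y^iz^j$ is
nonzero. The coefficient of $\theta_1^a\theta_2^b$ yields
\[
\int_0^1\!\!\int_0^1(1-u)\,v\,g(x+hu,x+hv)\,du\,dv=0\,.
\]
Write $g=(z-y)^l\tilde g$ with $\tilde g(x,x)\not\equiv0$. The lowest order
in $h$ forces $\iint(1-u)v(v-u)^l\,du\,dv=0$. But symmetrizing in $u$ and $v$
shows that this integral is positive for every $l\ge0$. Hence $N\ge d+1$.
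This also settles (\ref{bounds}) for $d=2$.

\paragraph{Step 3: the index for $d=3$}
In terms of divided differences, the sums defining $Z_3$ are
$c\cdot w[x_1,x_2,x_3]+\sum_i\theta_i\cdot w[x_1,x_2,x_3,x_i]$, with $c$
arbitrary and the $\theta_i$ rescaled. Thus
\[
\sum_{j\ge0}\mu_jz^j=\frac1{\prod_i(1-x_iz)}
\Big(c+\sum_i\frac{\theta_iz}{1-x_iz}\Big).
\]
Write the two components of a general such series as $v(z)$ and
$v(z)\rho(z)$. If $I\le3$, then $P$ becomes a nonzero polynomial in the
coefficients $v_0,\dots,v_3,\rho_0,\dots,\rho_3$. It involves
$\rho_1,\rho_2,\rho_3$ only through
\[
1;\qquad\rho_1,\ \rho_2,\ \rho_3;\qquad\rho_1^2,\ \rho_1\rho_2;\qquad
\rho_1^3\,.
\]
Take $c=(\alpha,\alpha\beta)$ and $\theta_i=(0,\alpha\vartheta_i)$ with
$\vartheta_i^2=0$. Then $\rho_0=\beta$, and
$\rho_j=\sum_i\vartheta_ix_i^{j-1}$ for $j\ge1$. In particular
\[
\rho_1^2=2\sum_{i<j}\vartheta_i\vartheta_j\,,\qquad
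\rho_1\rho_2=\sum_{i<j}(x_i+x_j)\vartheta_i\vartheta_j\,,\qquad
\rho_1^3=6\vartheta_1\vartheta_2\vartheta_3\,.
\]
For distinct $x_i$ the seven monomials are linearly independent, so their
coefficients vanish. As $\alpha,\beta,x_1,x_2,x_3$ vary,
$(v_0,\dots,v_3,\rho_0)$ fills a dense subset of $\mathbb C^5$. This gives
$P=0$, a contradiction. So $I\ge4$.

\paragraph{Step 4: a squared Vandermonde factor}
From now on $d\ge4$. A point of (\ref{Z}) placed at the origin contributes
only to $\mu_{-2}$ and $\mu_{-1}$. Therefore
\begin{equation}\label{origin}
P=0\text{ on any sum of $d-1$ atoms at distinct nonzero points with
$\mu_{-1}$ infinitesimal.}
\end{equation}
Given a sum $\mu$ of $d-2$ atoms, add $[x;-x\mu_{-1},0]$ and let $x\to0$.
This shows that $P$ vanishes on all sums of $d-2$ atoms.

Let $q\ge d-1$ be the least number of atoms on whose sums $P$ is not
identically zero. It exists because any finite sequence is a sum of atoms.
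Expand
\[
P\Big(\sum_{i=1}^q[x_i;c_i,\theta_i]\Big)
=\sum_{T\subset\{1,\dots,q\}}F_T(x,c)\,[\theta_i:i\in T]\,,
\]
and choose $T$ of least cardinality with $F_T\ne0$. We claim that
$\Delta^2=\prod_{i<j}(x_i-x_j)^2$ divides $F_T$.

It suffices to treat $h=x_1-x_2$. Let $Q(\mu)$ be the coefficient of the
$\theta_i$, $i\in T\setminus\{1,2\}$, in
$P(\mu+\sum_{i\ge3}[x_i;c_i,\theta_i])$. Then $Q$ vanishes on single atoms.
On sums of two atoms, its terms of degree less than $t=|T\cap\{1,2\}|$ in
$(\theta_1,\theta_2)$ vanish. Put
\[
\mu^0=[x_1;c_1,0]+[x_2;c_2,0],\qquad
D^\theta_y=\sum_jy^j\,\theta\cdot\frac\partial{\partial\mu_j},\qquad
\pi(y)=(y-x_1)(y-x_2).
\]
\begin{itemize}
\item Let $t=0$. Modulo $h^2$, $\mu^0$ is the single atom
$[x_2;c_1+c_2,hc_1]$. So $h^2$ divides $F_T=Q(\mu^0)$.

\item Let $t=1$, say $1\in T$. Then $F_T=g'(x_1)$, where
$g(y)=D_y^{\theta_1}Q(\mu^0)$. Differentiating $Q(\mu^0)=0$ in $c_1$ and
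$c_2$ gives $g(x_1)=g(x_2)=0$. If $h=0$ then $g\equiv0$, since only two atoms
without dipoles, at $x_1$ and $y$, are involved. So $h\,\pi(y)$ divides $g$,
and $h^2$ divides $g'(x_1)$.

\item Let $t=2$. Then $F_T=g_{yz}(x_1,x_2)$, where
$g(y,z)=D_y^{\theta_1}D_z^{\theta_2}Q(\mu^0)$. Differentiating the vanishing
lower terms in $c_1$ and $c_2$ shows that $g$, $g_y$ and $g_z$ vanish on
$\{x_1,x_2\}^2$. Division by the monic polynomials $\pi(y)$ and $\pi(z)$ then
gives $g\equiv\pi(y)\pi(z)\tilde g$ modulo $\pi(y)^2$ and $\pi(z)^2$, with
$\tilde g$ polynomial in all variables. So $F_T=-h^2\tilde g(x_1,x_2)$.
\end{itemize}
This proves the claim.

\paragraph{Step 5: the bound $k\ge2d-2$}
Suppose $k\le2d-3$. The degree of $F_T$ in each $x_i$ is at most $k$, and by
Step 4 it is at least $2(q-1)$. So $q=d-1\ge3$, and a nonzero component of
$F_T$ equals $\Delta^2\Phi$, with $\Phi$ of degree at most one in each $x_i$.
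Put
\[
y_i=1/x_i\,,\qquad \Psi(y,c)=y_1\cdots y_q\,\Phi\,,\qquad
\sigma=\sum_iy_ic_i\in\mathbb C^2 .
\]
Then $\partial^2\Psi/\partial y_i^2=0$ for every $i$.

Use $\sigma$ in place of $c_1$ as a coordinate. By (\ref{origin}), $P$
vanishes when $\sigma=\theta_0+\sum_iy_i^2\theta_i$, where $\theta_0$ is a
further infinitesimal. All $F_{T'}$ with $T'\subsetneq T$ are zero. Taking
the coefficient of the $\theta_i$, $i\in T$, first without and then with
$\theta_0$, we see that $F_T$ and its $\sigma$-gradient vanish at $\sigma=0$.
So the lowest homogeneous part $A$ of $\Psi$ in $\sigma$ has degree at least
two.

In the new coordinates $\partial/\partial y_i$ becomes
$c_i\cdot\partial_\sigma+\partial_{y_i}$. The lowest part of
$\partial^2\Psi/\partial y_i^2=0$ therefore reads
$(c_i\cdot\partial_\sigma)^2A=0$, with $c_1$ evaluated at $\sigma=0$. Since
$q\ge3$, the vectors $c_1,c_2,c_3\in\mathbb C^2$ are generically pairwise
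independent. The three operators $(c_i\cdot\partial_\sigma)^2$ then span all
second derivatives in $\sigma$. Hence $A=0$, a contradiction.

Thus $k\ge2d-2$. By Step 1 and induction from Step 3,
\[
I\ \ge\ (2d-2)+d(d-3)=(d+1)(d-2).
\]
This establishes (\ref{bounds}), and by duality we have the following.

\begin{lemma}[Sampling]\label{sampling}
If $N\le d$ or $I<(d+1)(d-2)$, the polynomials $E_I(x;\cdot)$ span all
polynomials in $a$ with $N$ factors and index $I$.
\end{lemma}

\subsection{Construction of the kernels}

Let $d$ be even, and let $E$ be admissible and $SO(2)$-invariant. Given
chords $\by_2\neq0,\by_3,\dots,\by_d$ and vectors $\bv_1,\dots,\bv_d$, put
\[
\be=\frac{\by_2}{|\by_2|},\qquad x_i=\be\cdot\by_i,\qquad
\xi_i=\by_i-x_i\be,\qquad \eta_i=\frac{\bv_i}{\be\cdot\bv_i}-\be\,.
\]
The $\xi_i$ and $\eta_i$ lie in the oriented plane $\be^\perp$, so we may
define
\begin{equation}\label{kernel}
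K=\varrho(x_2,\dots,x_d)\;\chi\Big(\sum|\xi_i|^2\Big)\,E(\xi,\eta)
\prod_{i=1}^d(\be\cdot\bv_i)\,.
\end{equation}
Here $\varrho\in C_c^\infty(\{x_2>0\})$, and $\chi\in C_c^\infty$ equals $1$
near $0$. Admissibility makes $K$ linear in each $\bv_i$, so
$K\in\mathcal K_d$.

Insert (\ref{kernel}) in (\ref{inner}). Where the second point lies ahead of
the first, $\xi_i$ and $\eta_i$ agree to first order in $w$ with the
quantities of the same name above, taken with $x_1=0$. Where it lies behind,
we get the same contribution for the reversed filament, times $(-1)^d=1$.
With $m=N+I$ this gives
\begin{equation}\label{lead}
L_m(K)=\oint\big(f+f^*+\text{terms with more than $N$ factors}\big)\,ds\,,
\end{equation}
where $f=\int\varrho\,E_I(0,x_2,\dots,x_d;a)\,dx_2\cdots dx_d$.

Now let $m\le d^2-1$ and let $N\le m$ be even. Either $N\le d$, or
$N\ge d+2$ and
\[
I=m-N\le d^2-d-3<(d+1)(d-2).
\]
So Lemma \ref{sampling} applies. Averaging over $SO(2)$, every density with
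$N$ factors and weight $m$ is a combination of $E_I(x;\cdot)$ with $E$
invariant. Translating all the $x_i$ so that $x_1=0$ changes $E_I$ by
$\partial$ of a density, by Taylor's formula. Finally, since these
polynomials lie in a finite-dimensional space, their integrals against test
functions $\varrho$ span the same space as their point values. Hence the
densities $f$ span all densities with $N$ factors and weight $m$, modulo the
range of $\partial$.

Let $h=h^*$ have weight $m$, and let its part $h_N$ with fewest factors have
$N$ of them. Choose a sum $K$ of kernels (\ref{kernel}) with $f=h_N/2$ modulo
the range of $\partial$. By (\ref{ds}) and (\ref{lead}),
$\oint h\,ds-L_m(K)$ has a density with more than $N$ factors in every term.
This functional is unchanged by reversal, so its density may again be taken
$*$-invariant. Since $N\le m$, repeating the step ends with
$\oint h\,ds\in L_m(\mathcal K_d)$. We have proved:

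\begin{proposition}[Existence]\label{exist}
Let $d\ge2$ be even and $m\le d^2-1$. Every functional $\oint h\,ds$ with
$h=h^*$ of weight $m$ equals $L_m(K)$ for some $K\in\mathcal K_d$. In
particular this holds for $H_n$ whenever $n\le d^2$ and $n\ne2$.
\end{proposition}

\section{The obstruction beyond $d^2$ and the main theorem}\label{lower}

Let $d\ge2$ be even and $n>d^2$. We construct a linear differential equation
on a finite-dimensional family of filaments. Every Hamiltonian of degree at
most $d$ satisfies it, and $H_n$ does not.

\subsection{An equation satisfied in degree $d$}

Put $M=d/2+1$ and take variables $x_1,\dots,x_M,y_1,\dots,y_M$. Let $S$ be
the set of the $d+1$ variables other than $y_M$, and let $\Delta_S$ be their
Vandermonde product. Define
\[
\phi=\frac1M\sum_{i=1}^Mx_i-\frac1{M-1}\sum_{i=1}^{M-1}y_i\,,\qquad
g=\Delta_S^2\,\phi^{\,n-1-d^2},\qquad f=\tfrac12(y_M-x_1)^2g\,.
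\]
The polynomial $f=\sum f_{\alpha\beta}x^\alpha y^\beta$ is translation
invariant and homogeneous of degree $D=n-1+2M$.

Take a filament containing the segment $[-1,1]$ of the $x$-axis, positively
oriented, and identify the normal plane with $\mathbb C$. Replace the segment
by the graph of
\[
w(x)=\chi(x)\sum_{j=0}^Dc_jx^j ,
\]
where $0\le\chi\in C_c^\infty(-1,1)$ is nonzero and $c\in\mathbb C^{D+1}$ is
small. Hamiltonians become smooth functions of $c$. Set
\[
\mathcal D=\sum_{\alpha,\beta}f_{\alpha\beta}\prod_{i=1}^M
\frac\partial{\partial\bar c_{\alpha_i}}\,
\frac\partial{\partial c_{\beta_i}}\,.
\]

A Hamiltonian $H$ of degree at most $d$ is, on this family, a sum of terms
\[
\int k\big(u_1,w(u_1),\dots,u_q,w(u_q)\big)\,b_1\cdots b_q\,du\,,\qquad
q\le d,\quad b_i\in\{1,w'(u_i),\bar w'(u_i)\}.
\]
Each derivative in $\mathcal D$ acts at one of the points $u_i$, and each
$b_i$ can absorb at most one of them. So $\mathcal DH$ is a sum of integrals
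containing a derivative of $f\prod_i\chi(x_i)\chi(y_i)$, evaluated with every
variable assigned to some $u_i$. Among the variables assigned to the same
$u_i$, at most one is differentiated, and only once. Two of the $d+1$
variables in $S$ are assigned to the same point, and the square of their
difference divides $f$. Hence
\begin{equation}\label{pde}
\mathcal DH=0\quad\text{for all small }c.
\end{equation}
This pigeonhole use of a Vandermonde product is familiar from the
Kleitman--Lov\'asz colouring criterion \citep{Lo1994}.

\subsection{Evaluation on the hierarchy}

\paragraph{A Riccati equation}
We use the standard Riccati generating function \citep{FaTa1987}, in the
graph coordinate that goes with the spectral problem of \cite{WaKoIc1979}.
Put $p=w'$, $\nu=i\lambda$, and $V^\pm=V^2\pm iV^3$, where $V^1,V^2,V^3$ are
the Cartesian components of $\V$. Equation (\ref{rec}) becomes
\[
V^+_x=-\nu(V^+-pV^1),\quad V^-_x=\nu(V^--\bar pV^1),\quad
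V^1_x=\tfrac\nu2(\bar pV^+-pV^-).
\]
The series $r=V^+/(1+V^1)$ satisfies $rV^-=1-V^1$ and
\begin{equation}\label{ric}
(\nu+\partial_x)\,r=\tfrac\nu2(p-\bar pr^2)\,.
\end{equation}
It follows that
\[
(\nu+\partial_x+\nu\bar pr)\,\delta r
=\tfrac\nu2(\delta p-r^2\delta\bar p),\qquad
(\nu-\partial_x+\nu\bar pr)\,V^-=\nu\bar p\,.
\]
An integration by parts now gives
\[
\delta\!\int\bar pr\,dx
=\int\Big(r\,\delta\bar p+\tfrac12V^-(\delta p-r^2\delta\bar p)\Big)dx
=\tfrac12\int(V^-\delta p+V^+\delta\bar p)\,dx\,.
\]
By (\ref{dHn}), $H_n$ is therefore, up to an additive constant, the
coefficient of $\lambda^{1-n}$ in $\int\bar pr\,dx$.

At $c=0$, $\mathcal D$ selects the terms with $M$ factors $p$ and $M$ factors
$\bar p$. In the coefficient of $\nu^{1-n}$ these carry $D$ derivatives of
$w$ and $\bar w$ in all. Since $f$ vanishes to order $D$ on the diagonal, no
derivative may fall on $\chi$. Thus
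\begin{equation}\label{DH}
\mathcal DH_n(0)=i^{1-n}J\int\chi^{2M}dx\,,
\end{equation}
where $J$ is the result of applying $\mathcal D$, with $\chi=1$, to the
$\nu^{1-n}$ coefficient of $\bar pr$ at $x=0$. By homogeneity the other
powers of $\nu$ contribute nothing, so we may compute $J$ from the whole
series with $\nu=1$.

\paragraph{A sum over trees}
On polynomials, $(1+\partial_x)^{-1}$ is the operator
$\varphi\mapsto\int_{-\infty}^xe^{-(x-y)}\varphi(y)\,dy$. Iterating
(\ref{ric}) expresses the selected terms of $\bar pr$ as a sum over planar
trees. The root is a factor $\bar p$ with one child. The other $M-1$ factors
$\bar p$ have two children each, and the $M$ leaves are factors $p$. Every
tree has the same coefficient, so
\begin{equation}\label{J}
J=(-1)^{M-1}2^{1-2M}\sum_TJ_T\,,\qquad
J_T=\int 1_T\,e^{-\ell_T}\,\partial_S\partial_{y_M}f\,.
\end{equation}
The sum is over trees with leaves labelled by the $y_i$ and other vertices by
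the $x_i$. The function $1_T$ restricts each child to be smaller than its
parent, and $\ell_T=\sum x_i-\sum y_i$ is the total edge length. The symbol
$\partial_S$ is the product of the derivatives in $S$. The integral is over
configurations modulo translation.

Let $x_a$ be the parent of $y_M$, and let $T'$ be $T$ with that leaf removed.
Integrating over $y_M$ replaces
$\partial_S\partial_{y_M}f=y_M\partial_Sg-\partial_S(x_1g)$ by
\[
(x_a-1)\partial_Sg-\partial_S(x_1g)
=\partial_S\big((x_a-x_1-1)g\big)-\partial_{S\setminus x_a}g\,.
\]
Now integrate by parts. The edge lengths of $T'$ are independent coordinates,
and only the two ends of an edge differentiate its step function. They
produce at worst $\delta$ or $\delta'$ of the edge length, and the factor
$\Delta_S^2$ annihilates both. So all derivatives fall on $e^{-\ell_{T'}}$,
where $\ell_{T'}=\sum_{i\ne a}x_i-\sum_{i<M}y_i$. This does not involve
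$x_a$, so the first term drops out and
\begin{equation}\label{JT}
J_T=(-1)^M\int1_{T'}\,e^{-\ell_{T'}}\,\Delta_S^2\,\phi^{\,n-1-d^2}.
\end{equation}

It remains to see that $\phi>0$ on the domain of integration. Any set of $l$
leaves of $T$, with $1\le l<M$, has at least $l+1$ ancestors. These are the
root, the $l-1$ vertices where the paths to the root merge, and at least one
vertex with a child off those paths. So the $(l+1)$st largest $x_i$ exceeds
the $l$th largest of $y_1,\dots,y_{M-1}$. Averaging over $l$ gives $\phi>0$.

All the $J_T$ are therefore nonzero and of one sign, and
\begin{equation}\label{nonzero}
\mathcal DH_n(0)\ne0\,.
\end{equation}

\subsection{Passage to the limit}

Suppose a sequence $H^{(k)}$ reaches the $n$th flow in degree $d$. By
(\ref{var}) and (\ref{dHn}), the gradients $\nabla_cH^{(k)}$ converge
pointwise to $\nabla_cH_n$. By Baire's theorem, every nonempty open set of
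small $c$ contains a ball on which they are uniformly bounded. There they
converge as distributions. Equation (\ref{pde}) is a linear equation with
constant coefficients for the gradient, so $\mathcal DH_n=0$ on each such
ball. By continuity $\mathcal DH_n(0)=0$, which contradicts (\ref{nonzero}).

Odd degrees gain nothing. Since (\ref{dHn}) is unchanged by reversal, a
sequence reaching the $n$th flow still does so when each $H[\om]$ is replaced
by its even part $\frac12(H[\om]+H[-\om])$. This lowers an odd degree by one.
In degree one the even part is zero, whereas $\V_n^\perp\not\equiv0$.

The least even $d$ with $n\le d^2$ is the number $d(n)$ of (\ref{dn}).
Together with Proposition \ref{exist}, Lemma \ref{local} and, for $n=2$,
Proposition \ref{quad}, this completes the proof of the main result.

\begin{theorem}[Fluid Hamiltonians for the NLS hierarchy]\label{main}
Let $n\ge1$. The filament flow $\X_t=\V_n$, whose Hasimoto transform is the
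$n$th equation of the NLS hierarchy, is reached by vorticity Hamiltonians of
degree at most $d$ if and only if
\[
d\ge d(n)=2\lceil\sqrt n/2\rceil .
\]
For $n=2$ one may use $-2\pi$ times the helicity of $\om_\ep$. For every
$n\ne2$ there is a rotation-invariant homogeneous polynomial $\mathcal P_n$
of degree $d(n)$ such that the local Hamiltonian
\[
\ep^{2d(n)-1-n}\int\mathcal P_n(\om_\ep,\ep\nabla\om_\ep,
\ep^2\nabla\nabla\om_\ep,\dots)\,d^3x
\]
moves each filament with normal velocity $\V_n^\perp+O(\ep)$.
\end{theorem}

\paragraph{Remarks}
\begin{itemize}
\item Proposition \ref{quad} lists all the flows that quadratic Hamiltonians
reach. No choice of smoothing kernel, and no combination of the functionals
(\ref{Qj}), produces another. The degree of (\ref{fifth}) is optimal.

\item Subtracting lower flows, even with divergent coefficients, does not
avoid the obstruction. For $l<n$ the $2M$th variation of $H_l$ has
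differential order less than $D$, so $\mathcal DH_l=0$ for all small $c$.

\item Sections \ref{classical} and \ref{lower} can be checked against each
other. Take $d=2$ and $n=5$, and normalize $\int\chi^4dx=1$. There are four
labelled trees, each with
$J_T=\int_0^\infty\!\int_0^\infty u^2v^2(u+v)^2e^{-u-v}du\,dv=168$, so
$\mathcal DH_5(0)=-84$. The coefficient of $x_1^2x_2^2y_1^2$ in $\Delta_S^2$
is $-6$, which gives $\mathcal D\oint\kappa^4ds=-192$ at $c=0$. By
\S\ref{classical}, the $\ep^4$ term of the quadratic functional $M_2$ is
$\frac56H_5-\frac{35}{96}\oint\kappa^4ds$. On it $\mathcal D$ takes the value
$-70+70=0$, as (\ref{pde}) requires.
\end{itemize}

\section{Outlook}\label{outlook}

\paragraph{Brief summary}
The passage from helicity to the complex modified KdV equation extends to
every member of the NLS hierarchy. Enstrophy and superhelicity supply the
third and fourth flows, and the fourth moment of vorticity, combined with
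enstrophy, supplies the fifth. In general, Hamiltonians of even degree $d$
reach precisely the first $d^2$ flows.

\paragraph{Other issues}
We have not addressed the following questions.
\begin{itemize}
\item Is there a closed formula for the polynomials $\mathcal P_n$?
\item Can the Hamiltonians be chosen to commute under the Lie--Poisson
vorticity bracket at positive core radius?
\item For which initial filaments do the solutions at positive core radius
converge to solutions of $\X_t=\V_n$?
\end{itemize}

\end{document}
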